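\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddc}{{\rm dd}^{\rm c}}
\renewcommand{\d}{{\rm d}}
\newcommand{\id}{{\rm id}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Ac}{\mathscr A}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Ec}{\mathscr E}
\newcommand{\Gc}{\mathscr G}
\newcommand{\Pc}{\mathscr P}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}

\title{An elementary construction of the attracting current on $\P^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dinh's theorem on the attracting current of an
endomorphism of $\P^k$. Convergence and extremality follow from the maximum
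principle and Ascoli's theorem, and weak laminarity from a count of
ramification points. We also recover the mixing and the maximal entropy of the
equilibrium measure, without Yomdin's theorem.
\end{abstract}

\section{Introduction}

Consider a holomorphic map $f:\P^k\to\P^k$ of algebraic degree $d\geq2$, and
let $\omega$ be the Fubini-Study form with $\int\omega^k=1$. The forms
$\omega_n:=d^{-n}(f^n)^*\omega$ tend to the {\it Green current}
$T=\omega+\ddc g$, where $g$ is continuous and $f^*T=d\cdot T$
\cite{Sibony}. Our reference for currents and their wedge products is
\cite{Demailly}.

An open set $U$ with $f(U)\Subset U$ defines an {\it attracting set}
$\Ac:=\bigcap_{n\geq0}f^n(U)$. We work in the setting of Dinh \cite{Dinh07}.
Fix $1\leq p\leq k-1$ and put $s:=k-p$. Suppose that $U$ contains a projective
subspace $L$ of dimension $s$ and misses a projective subspace $I$ of
dimension $p-1$. Take homogeneous coordinates $[z:w]$, with $z\in\C^{s+1}$ and
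$w\in\C^p$, such that $I=\{z=0\}$ and $L=\{w=0\}$. For $t\in\C$, define
$A_t[z:w]:=[z:tw]$ on $\P^k\setminus I$. Thus $A_0$ is the projection from $I$
onto $L$. We assume that $U$ meets each fiber of $A_0$ in a set which is
star-shaped about the point of $L$, that is,
\begin{equation}\label{star}
A_t(U)\subset U\qquad\mbox{for }0\leq t\leq1.
\end{equation}
Let $\Cc(U)$ be the set of positive closed $(p,p)$-currents $S$, compactly
supported in $U$, whose mass $\langle S,\omega^s\rangle$ is $1$. It is
preserved by $\Lambda:=d^{-s}f_*$.

A $(p,p)$-current is {\it weakly laminar} if it equals $\int[V]\,\d\lambda(V)$.
Here $\lambda$ is a positive measure on a family of $s$-dimensional complex
manifolds $V\subset\P^k$ of finite volume, not necessarily closed, and
$\int{\rm volume}(V)\,\d\lambda(V)<\infty$. Our aim is a simpler proof of the
main result of \cite{Dinh07}.

\begin{theorem}[Dinh]\label{th_current}
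There is a current $\tau\in\Cc(U)$, supported on $\Ac$, such that
$\Lambda^nR\to\tau$ weakly for every continuous form $R\in\Cc(U)$. It is
weakly laminar and satisfies $\Lambda\tau=\tau$. It is extremal in the cone of
$\Lambda$-invariant positive closed $(p,p)$-currents supported on $\Ac$.
\end{theorem}

The proof in \cite{Dinh07} uses the structural discs of Dinh-Sibony
\cite{DinhSibony}. So do the later works on the speed of convergence
\cite{Taflin13,DauratTaflin} and on general attracting sets \cite{Taflin18}.
We keep Dinh's guiding idea, which is to maximize against test forms with
positive $\ddc$ and to apply the maximum principle along the maps $A_t$. In
\cite{Dinh07} a disc has to pass through a given singular current, so the
smoothing degenerates at one of its points. This calls for two regularity
estimates and for Hartogs' lemma. The discs themselves are built with slicing
theory and an extension theorem for currents.

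We keep the smoothing {\it fixed} and apply it to the test form. The disc then
misses the given current, but by the submean inequality the error has the
right sign. All the functions involved are uniformly Lipschitz, and none of the
above tools is needed. The closest argument we know is Taflin's
\cite[Lemma 4.1]{Taflin13}, which uses the maps $A_t$ without smoothing but
only treats $\ddc$-closed test forms.

For laminarity, \cite{Dinh07} first obtains $\tau$ from the images of a single
subspace, and then quotes \cite[Theorem 5.1]{Dinh05}; see \cite{deThelin} for a
local criterion. The inverse branches of \cite{Dinh05} are constructed by
slicing on a blow-up, an area-diameter inequality and the
Alexander-Sibony-Wong extension theorem. We prove directly what is needed.
Like \cite{Dinh05} we count ramification points over lines, but we only record
radii of convergence, for which Jensen's formula suffices. The estimate is
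stable under convex combinations, so no subspace has to be selected.

The second theorem of \cite{Dinh07} concerns the {\it equilibrium measure}
$\nu:=\tau\wedge T^s$. We include it because its proof can also be simplified.

\begin{theorem}[Dinh]\label{th_measure}
The probability measure $\nu$ is invariant and mixing. Its entropy is
$s\log d$, the largest possible for an invariant measure on $\Ac$.
\end{theorem}

Section \ref{s_forms} collects some elementary facts on test forms. Theorem
\ref{th_current} is proved in Sections \ref{s_current} and \ref{s_laminar}, and
Theorem \ref{th_measure} in Section \ref{s_measure}. Currents, including $R$,
need only be weakly positive, while inequalities between test forms are meant
in the strong sense. The letter $C$ denotes a constant which may change from
line to line.

\section{Test forms}\label{s_forms}

Let $\Pc$ be the cone of smooth real $(s,s)$-forms $\Phi$ on $U$ with
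$\ddc\Phi\geq0$. The next two lemmas have counterparts in
\cite[Section 3]{Dinh07}. We give direct proofs.

\begin{lemma}\label{l_span}
Every smooth real $(s,s)$-form $\Phi$ on $\P^k$ is, on $U$, a difference of two
elements of $\Pc$.
\end{lemma}
\begin{proof}
On $\P^k\setminus I$ put $\alpha:=A_0^*\omega$ and
$u:=\frac12\log(1+\|w\|^2/\|z\|^2)$. Then
\begin{equation}\label{alpha}
\omega=\alpha+\ddc u\qquad\mbox{and}\qquad\alpha^{s+1}=0.
\end{equation}
So the classical Levine form $\Psi:=u\sum_{j=0}^s\omega^j\wedge\alpha^{s-j}$
satisfies $\ddc\Psi=\omega^{s+1}$. Write $\Phi=(\Phi+C\Psi)-C\Psi$ with $C$
large.
\end{proof}

\begin{lemma}\label{l_psh}
Let $S\in\Cc(U)$ and $\Phi\in\Pc$. Let $W$ be a neighbourhood of $\supp(S)$,
$V$ a complex manifold and $h:V\times W\to U$ a holomorphic map. Then
$t\mapsto\langle S,h(t,\cdot)^*\Phi\rangle$ is psh on $V$.
\end{lemma}
\begin{proof}
This smooth function is $(\pi_V)_*(\pi_W^*S\wedge h^*\Phi)$, where $\pi_V$ and
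$\pi_W$ are the projections. As $S$ is closed, its $\ddc$ is
$(\pi_V)_*(\pi_W^*S\wedge h^*\ddc\Phi)\geq0$.
\end{proof}

We will use the usual smoothing by automorphisms. In the space of complex
matrices of size $k+1$, let $\rho_\epsilon$ be a smooth {\it radial}
probability measure supported in the ball of center $\id$ and small radius
$\epsilon$. For an integrable form $\Psi$ and a current $S$ on $\P^k$, set
$$\Psi^\epsilon:=\int\sigma^*\Psi\,\d\rho_\epsilon(\sigma),\qquad
S_\epsilon:=\int\sigma_*S\,\d\rho_\epsilon(\sigma).$$
These two operators are adjoint. They have smooth kernels, because
$(\sigma,x)\mapsto(\sigma x,x)$ is a submersion. Hence $S_\epsilon$ is smooth
and
\begin{equation}\label{smooth}
\|\Psi^\epsilon\|_{C^1}\leq C_\epsilon\|\Psi\|_{L^1}.
\end{equation}
If $R$ is a continuous form, then $R_\epsilon\to R$ uniformly as
$\epsilon\to0$.

\section{Attracting current}\label{s_current}

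For $\Phi\in\Pc$ and $n\geq1$, define
$$\Phi_n:=d^{-sn}(f^n)^*\Phi\in\Pc,\qquad
M_n:=\sup_{S\in\Cc(U)}\langle S,\Phi_n\rangle.$$
Since $f(U)\Subset U$, we have $\pm\Phi_n\leq C\omega_n^s$ on $U$. As
$\omega_n$ is cohomologous to $\omega$, the numbers $M_n$ are bounded and the
forms $\Phi_n$, extended by zero, are bounded in $L^1(\P^k)$. The identity
$\langle S,\Phi_{n+1}\rangle=\langle\Lambda S,\Phi_n\rangle$ shows that $M_n$
decreases to a finite limit $c_\Phi$.

\begin{proposition}\label{p_conv}
If $R\in\Cc(U)$ is continuous, then $\langle R,\Phi_n\rangle\to c_\Phi$.
\end{proposition}
\begin{proof}
Fix a compact set $K\subset U$ containing $f(U)$ and $\supp(R)$. Applying
$\Lambda$ to currents which almost realize $M_{n+1}$, we get $S_n\in\Cc(U)$,
supported in $K$, with $\langle S_n,\Phi_n\rangle\to c_\Phi$.

By \eqref{star}, there are $\epsilon_0>0$ and a bounded connected open set
$V\subset\C$ containing $[0,1]$ such that $\sigma A_t(K)\subset U$ for
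$t\in V$ and $\|\sigma-\id\|<\epsilon_0$. Fix $\epsilon<\epsilon_0$. For
$S\in\Cc(U)$ supported in $K$ and $t\in V$, put
$$u_{n,S}(t):=\langle S,A_t^*\Phi_n^\epsilon\rangle
=\int\langle(\sigma A_t)_*S,\Phi_n\rangle\,\d\rho_\epsilon(\sigma).$$
The currents $(\sigma A_t)_*S$ belong to $\Cc(U)$: their mass is $1$ for
$t\neq0$, where $A_t$ is an automorphism, and for $t=0$ by continuity. In
particular $(A_0)_*S=[L]$, since a closed current of degree $0$ on $L$ is a
constant. We have the following properties.
\begin{enumerate}
\item[(a)] $u_{n,S}\leq M_n$, and $u_{n,S}$ is subharmonic by Lemma \ref{l_psh}.
\item[(b)] $u_{n,S}(0)=\int_L\Phi_n^\epsilon$ does not depend on $S$.
\item[(c)] $u_{n,S}(1)\geq\langle S,\Phi_n\rangle$. This is the submean
inequality for $\sigma\mapsto\langle S,\sigma^*\Phi_n\rangle$, which is psh by
Lemma \ref{l_psh}.
\item[(d)] The $u_{n,S}$ are uniformly bounded and uniformly Lipschitz, by
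\eqref{smooth}.
\end{enumerate}
By (d) and Ascoli's theorem, any subsequence of $(u_{n,S_n},u_{n,R})$ has a
locally uniform limit value $(u,v)$. By (a), $u$ and $v$ are subharmonic and at
most $c_\Phi$. By (c), $u(1)=c_\Phi$, so $u\equiv c_\Phi$ by the maximum
principle. By (b), $v(0)=c_\Phi$, so $v\equiv c_\Phi$ as well. Therefore
$$\langle R_\epsilon,\Phi_n\rangle=u_{n,R}(1)\longrightarrow c_\Phi.$$
Finally, $|\langle R-R_\epsilon,\Phi_n\rangle|\leq C\|R-R_\epsilon\|_\infty$
with $C$ independent of $n$ and $\epsilon$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_current}]
The set $\Cc(U)$ contains continuous forms, for example $[L]_\epsilon$ with
$\epsilon$ small. By Proposition \ref{p_conv} and Lemma \ref{l_span},
$\Lambda^nR$ converges to a current $\tau$ independent of $R$. This limit is
positive, closed, invariant and of mass $1$. It is supported in
$\bigcap f^n(K)=\Ac$, and $\langle\tau,\Phi\rangle=c_\Phi$ for $\Phi\in\Pc$.

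Suppose that $\tau=\tau_1+\tau_2$, where $\tau_i$ is an invariant positive
closed current of mass $m_i$ supported on $\Ac$. For $\Phi\in\Pc$ we have
$\langle\tau_i,\Phi\rangle=\langle\tau_i,\Phi_n\rangle\leq m_iM_n$, and hence
$\langle\tau_i,\Phi\rangle\leq m_i\langle\tau,\Phi\rangle$. These two
inequalities add up to an equality, so both are equalities. Lemma \ref{l_span}
gives $\tau_i=m_i\tau$. Thus $\tau$ is extremal.

Lastly, $\tau$ is the limit of
$$\Lambda^n[L]_\epsilon=\int d^{-sn}(f^n\circ\sigma)_*[L]\,
\d\rho_\epsilon(\sigma).$$
The maps $f^n\circ\sigma:L\to K$ have algebraic degree $d^n$. So $\tau$ is
weakly laminar by Proposition \ref{p_laminar} below.
\end{proof}

\section{Weak laminarity}\label{s_laminar}

Fix a compact set $K\subset\P^k\setminus I$. Let $\Ec$ be the convex hull of the
currents $D^{-s}h_*[\P^s]$, where $h:\P^s\to\P^k$ is holomorphic, of any
algebraic degree $D\geq1$, with image in $K$.

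\begin{proposition}\label{p_laminar}
Every current in the closure of $\Ec$ is weakly laminar.
\end{proposition}

We will cut varieties into graphs over dyadic cubes, as in
Bedford-Lyubich-Smillie \cite{BLS} and de Th\'elin-Dinh \cite{deThelinDinh}.
For curves, an error of order $r^2$ and the use of several projections appear
in Dujardin \cite{Dujardin}.

Call homogeneous coordinates $[z:w]$ {\it admissible} if $K$ misses $\{z=0\}$.
Fix such coordinates and a map $h$ as above. Identify $\{z_0\neq0\}$ with
$\C^s\times\C^p$, use the max norm on both factors, and let $Q_0$ be the cube
$(0,1)^{2s}\subset\C^s$. The map $H:=[z\circ h]$ is an endomorphism of $\P^s$
of algebraic degree $D$. At a regular value $x\in\C^s$ it has $D^s$ local
inverses. Composed with $h$, they parametrize the graphs of $D^s$ holomorphic
germs $\gamma:(\C^s,x)\to\C^p$, possibly with repetitions. We call these germs
the {\it branches at $x$}. Let $\delta(\gamma)$ be the radius of the largest
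polydisc of center $x$ to which $\gamma$ extends holomorphically.

\begin{lemma}\label{l_count}
Let $N(x,r)$ be the number of branches at $x$ with $\delta(\gamma)<r$. Then
$\int_{Q_0}N(x,r)\,\d x\leq Cr^2D^s$ for all $r>0$, where $C$ depends only on
$s$.
\end{lemma}
\begin{proof}
For $\xi$ in the unit torus $\T\subset\C^s$, let $\delta(\gamma,\xi)$ be the
radius of convergence of $t\mapsto\gamma(x+t\xi)$. Let $N_\xi(x,r)$ count the
branches with $\delta(\gamma,\xi)<r$. We first estimate $N_\xi$.

By Sard's theorem, $H$ is transverse to almost every affine line $\ell$ of
direction $\xi$. Then $X:=H^{-1}(\ell)$ is a smooth curve of degree at most
$D^{s-1}$. The ramification divisor of $H:X\to\ell$ is cut out by the Jacobian
of $H$, which has degree $(s+1)(D-1)$. By B\'ezout's theorem it has at most
$(s+1)D^s$ points, counted with multiplicity. Denote their images by
$b_j\in\ell$.

Let $\Delta\subset\ell$ be the disc of radius $r$ about a regular value $x$.
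A component of $H^{-1}(\Delta)$ of degree $1$ gives a branch with
$\delta(\gamma,\xi)\geq r$. A component of degree $e\geq2$ accounts for $e$
branches and, by the Riemann-Hurwitz formula, contains at least $e-1\geq e/2$
ramification points. Hence $N_\xi(x,r)\leq2\,\#\{j:|b_j-x|<r\}$. Integrating
along $\ell$, and then over the lines which meet $Q_0$, we get
\begin{equation}\label{lines}
\int_{Q_0}N_\xi(x,r)\,\d x\leq Cr^2D^s.
\end{equation}

Now expand $\gamma(x+\xi)=\sum P_m(\xi)$ in homogeneous polynomials, and let
$\|P_m\|$ be the maximum of $|P_m|$ on the closed unit polydisc. We have
$$\delta(\gamma)^{-1}=\limsup\|P_m\|^{1/m},\qquad
\delta(\gamma,\xi)^{-1}=\limsup|P_m(\xi)|^{1/m}.$$
If $\d\xi$ is the Haar probability measure of $\T$, Mahler's inequality reads
$$\log\|P_m\|\leq sm\log2+\int_\T\log|P_m(\xi)|\,\d\xi.$$
Indeed, in one variable it follows from Jensen's formula and the bound
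$|t-a|\leq2\max(1,|a|)$ for $|t|\leq1$. Apply this case to each component of
$P_m$, one variable after another. The functions $m^{-1}\log|P_m|$ are
uniformly bounded above on $\T$, so Fatou's lemma yields
$$-\log\delta(\gamma)\leq s\log2-\int_\T\log\delta(\gamma,\xi)\,\d\xi.$$
With $r':=2^{s+1}r$, each branch such that $\delta(\gamma)<r$ thus satisfies
$\int_\T\log^+(r'/\delta(\gamma,\xi))\,\d\xi\geq\log2$. Summing over the
branches gives
$$N(x,r)\log2\leq\int_\T\int_0^{r'}N_\xi(x,t)\,\frac{\d t}{t}\,\d\xi.$$
Integrate over $Q_0$ and use \eqref{lines}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_laminar}]
Let $(Z_n)$ be a convergent sequence in $\Ec$. We first localize in the bundle
of complex $s$-planes tangent to $\P^k$. Each admissible coordinate system
defines an open set $O\simeq Q_0\times\C^p\times\C^{ps}$ of this bundle, made
of the planes which are based in $Q_0\times\C^p$ and transverse to $\C^p$.
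These sets cover the compact set of planes based in $K$. Indeed, given such a
plane, we can take for $\{z=0\}$ a generic subspace close to $I$ and then
choose the coordinates $z$ suitably. Take finitely many continuous functions
$0\leq\chi\leq1$, each with compact support in one of the sets $O$, whose sum
is $1$ over $K$.

For a combination $Z$ of $s$-dimensional varieties, let $\chi Z$ be the current
obtained by weighting each regular point with the value of $\chi$ at the
tangent plane. Then $Z_n=\sum_\chi\chi Z_n$. By successive extractions, it is
enough to fix $\chi$ and to show that $(\chi Z_n)$ has a weakly laminar limit
value.

For an open dyadic cube $Q\subset Q_0$, of volume $|Q|$, let $\Gc_Q$ be the
space of holomorphic maps $\gamma:Q\to\C^p$ whose graph $\Gamma_\gamma$ lies in
$K$. As $K$ misses $\{z=0\}$, these maps are uniformly bounded, and $\Gc_Q$ is
compact by Montel's theorem. Given a test form $\Phi$, there is a continuous
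function $F$ with compact support in $O$ such that
\begin{equation}\label{graph}
\langle\chi[\Gamma_\gamma],\Phi\rangle
=\int_QF(x,\gamma(x),\gamma'(x))\,\d x.
\end{equation}
This quantity is bounded by $\|F\|_\infty|Q|$, and it is continuous on $\Gc_Q$
by dominated convergence.

Consider first $Z=D^{-s}h_*[\P^s]$. Call $\gamma\in\Gc_Q$ {\it maximal} if
$\Gamma_\gamma\subset h(\P^s)$ and $\gamma$ does not extend holomorphically to
a larger dyadic cube in $Q_0$. Let $\lambda_Q$ give the mass $eD^{-s}$ to each
maximal $\gamma\in\Gc_Q$, where $e$ is the degree of $h$ onto its image. For
almost every $x\in Q_0$, each branch at $x$ is repeated $e$ times and extends
to a largest dyadic cube containing $x$. By analytic continuation, the graph
of this extension stays in $h(\P^s)$. So the distinct branches at $x$
correspond bijectively to the maximal maps on cubes containing $x$. Computing
$\langle\chi Z,\Phi\rangle$ as an integral in $x$, we obtain
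\begin{equation}\label{decomp}
\chi Z=\sum_Q\int_{\Gc_Q}\chi[\Gamma_\gamma]\,\d\lambda_Q(\gamma).
\end{equation}
If $r=2^{-j}\leq1$ and the largest cube of a branch has side less than $r$,
then $\delta(\gamma)<2r$. Hence, by Lemma \ref{l_count},
\begin{equation}\label{tail}
\sum_Q|Q|\,\|\lambda_Q\|\leq1,\qquad
\sum_{{\rm side}(Q)<r}|Q|\,\|\lambda_Q\|\leq Cr^2.
\end{equation}

Both \eqref{decomp} and \eqref{tail} are preserved by convex combinations, so
they hold for $Z_n$ with some measures $\lambda_{n,Q}$. Extract a subsequence
along which, for every $Q$, the $\lambda_{n,Q}$ converge weakly to a measure
$\lambda_{\infty,Q}$. These limits satisfy \eqref{tail}. By \eqref{graph} each
term of \eqref{decomp} converges, and by \eqref{tail} the tails are uniformly
small. Therefore
$$\chi Z_n\longrightarrow\sum_Q\int_{\Gc_Q}\chi[\Gamma_\gamma]\,
\d\lambda_{\infty,Q}(\gamma)
=\sum_Q\int_{\Gc_Q}\int_0^1[V_{\gamma,t}]\,\d t\,
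\d\lambda_{\infty,Q}(\gamma),$$
where $V_{\gamma,t}$ is the open part of $\Gamma_\gamma$ on which $\chi>t$. The
derivative $\gamma'$ is uniformly bounded there, so $V_{\gamma,t}$ has volume
at most $C|Q|$. By \eqref{tail}, the integral of these volumes is finite.
\end{proof}

The proof of Theorem \ref{th_current} is now complete.

\section{Equilibrium measure}\label{s_measure}

We turn to Theorem \ref{th_measure}. Wedge products with positive closed
$(1,1)$-currents having continuous potentials are continuous under uniform
convergence of the potentials \cite{Demailly}. Since
\begin{equation}\label{green}
T=\omega_n+d^{-n}\ddc(g\circ f^n),
\end{equation}
$\nu$ is the limit of the probability measures $\nu_n:=\tau\wedge\omega_n^s$.
It is invariant because $f_*\nu_{n+1}=\nu_n$. The next two proofs are condensed
forms of the arguments in \cite{Dinh07}. The ideas are credited there to
Bedford-Smillie and Sibony for the first, and to Gromov and de Th\'elin for
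the second.

\begin{proposition}
The measure $\nu$ is mixing.
\end{proposition}
\begin{proof}
Let $\varphi,\psi$ be smooth real functions with $0\leq\varphi\leq1$, and put
$a:=\langle\nu,\varphi\rangle$. We claim that
$\Lambda^n(\varphi\tau)\to a\tau$. The mass of this current is
$\langle\nu_n,\varphi\rangle$, which tends to $a$. For a smooth $1$-form $\beta$
and a smooth positive $(s-1,s-1)$-form $\Theta$, the Cauchy-Schwarz inequality
gives
$$|\langle\tau,\d\varphi\wedge(f^n)^*(\beta\wedge\Theta)\rangle|^2\leq
C\langle\tau,\omega\wedge(f^n)^*\omega^{s-1}\rangle
\langle\tau,(f^n)^*\omega^s\rangle=Cd^{(2s-1)n}.$$
The forms $\beta\wedge\Theta$ span the test forms of bidegrees $(s,s-1)$ and
$(s-1,s)$. So every limit value $S$ of $\Lambda^n(\varphi\tau)$ is closed. For
each $m$, $S$ is the image under $\Lambda^m$ of another limit value, whence
$\langle S,\Phi\rangle\leq aM_m$ for $\Phi\in\Pc$. Thus
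$\langle S,\Phi\rangle\leq a\langle\tau,\Phi\rangle$. The same argument for
$1-\varphi$ and $\tau-S$ gives the reverse inequality, and the claim follows
from Lemma \ref{l_span}.

Put $\phi_n:=\varphi\cdot(\psi\circ f^n)$, so that
$\pm\ddc\phi_n\leq C(\omega+d^n\omega_n)$. Factor $T-\omega_{n+m}$ out of
$T^s-\omega_{n+m}^s$, use \eqref{green} and integrate by parts. This gives
$$|\langle\nu-\nu_{n+m},\phi_n\rangle|\leq Cd^{-n-m}(1+d^n)\leq 2Cd^{-m}.$$
By the claim, $\langle\nu_{n+m},\phi_n\rangle
=\langle\Lambda^n(\varphi\tau),\psi\omega_m^s\rangle$ tends to
$a\langle\nu_m,\psi\rangle$ as $n\to\infty$. Letting $m\to\infty$, we conclude
that $\langle\nu,\phi_n\rangle\to a\langle\nu,\psi\rangle$.
\end{proof}

\begin{proposition}
Every invariant probability measure on $\Ac$ has entropy at most $s\log d$.
\end{proposition}
\begin{proof}
By \eqref{alpha} and \eqref{green}, we have
$T=d^{-n}(f^n)^*\alpha+d^{-n}\ddc((u+g)\circ f^n)$ on $U$. The last potential
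tends to $0$ uniformly, so $T^{s+1}=0$ on $U$. Write
$\Omega:=\sum_{j<n}(f^j)^*\omega=bT+\ddc v$, with $0\leq b\leq d^n$ and
$|v|\leq Cn$. For open sets $W\Subset W'\Subset U$ and a positive closed
current $S$, integration by parts against a cut-off function gives the mass
estimate
$$\|\Omega\wedge S\|_W\leq d^n\|T\wedge S\|_{W'}+Cn\|S\|_{W'}.$$
Applying it $k$ times, starting from a neighbourhood $W$ of $\Ac$, we get
$\int_W\Omega^k\leq Cn^kd^{sn}$. Up to a constant, this integral is the volume
of the graph of $(f,\ldots,f^{n-1})$ over $W$.

For small $\epsilon$, an $(n,\epsilon)$-separated subset of $\Ac$ gives disjoint
balls of radius $\epsilon/2$ in $W\times(\P^k)^{n-1}$ centered on this graph. By
Lelong's inequality, the volume of the graph in each ball is bounded below
independently of $n$, see \cite{Gromov}. So the topological entropy of $f$ on
$\Ac$ is at most $s\log d$, and the variational principle applies.
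\end{proof}

For the lower bound, \cite{Dinh07} appeals to the Bedford-Smillie argument,
which rests on Yomdin's theorem \cite{Yomdin}. We estimate the measure of
Bowen balls with products of cut-off functions, as de Th\'elin-Gauthier-Vigny
do in \cite{DGV}, and we borrow Yomdin's device of rescaling a high iterate.
Both of these works use the semi-algebraic reparametrization lemma. We replace
it by an integration by parts.

\begin{proposition}\label{p_lower}
The entropy $h(\nu)$ is at least $s\log d$.
\end{proposition}
\begin{proof}
Scale the distance so that $\|\zeta\|=\tan\dist(\cdot,a)$ in a unitary affine
chart $\zeta$ centered at $a$. Let $\kappa\geq2$ be a Lipschitz constant of $f$.
Fix $N,n\geq1$ and $x\in\P^k$. The constants $C$ below do not depend on them.
Put $F:=f^N$ and $\epsilon:=\kappa^{-N}/2$. Let $\zeta_j$ be such a chart
centered at $F^j(x)$, and view $G_j:=\epsilon^{-1}\zeta_j\circ F^j$ as an
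endomorphism of $\P^k\supset\C^k$. Define
$$\Omega_j:=G_j^*\omega\quad(0\leq j<n),\qquad
\Omega_n:=(F^{n-1})^*T=d^{N(n-1)}T.$$
If $\|G_{j-1}(y)\|<1$, then $\dist(F^j(y),F^j(x))<1/2$, and so
$\|G_j(y)\|<1/\epsilon$. In a unitary chart, $\omega$ has the potential
$\frac12\log(1+\|\zeta\|^2)$, and adding $g$ gives a potential of $T$.
Subtracting constants, we obtain for $1\leq j\leq n$
$$\Omega_j=\ddc v_j\quad\mbox{with}\quad-CN\leq v_j\leq0
\quad\mbox{on }\{\|G_{j-1}\|<1\}.$$

Fix a smooth function $0\leq\chi\leq1$, compactly supported in the unit ball of
$\C^k$ and equal to $1$ on the ball of radius $1/2$. Put
$\chi_i:=\chi\circ G_i$ for $i<n$. Where $\chi_i>0$, we have
$\ddc\log\chi_i\geq-C\chi_i^{-2}\Omega_i$. Let $J$ be a list of $s$ elements of
$\{0,\ldots,n\}$, with sum $|J|$ and maximum $j$, in which $i$ occurs $m_i$
times. Set
$$\theta_J:=\prod_{i<j}\chi_i^{2(s-m_i)},\qquad
E(J):=\int\theta_J\,\tau\wedge\bigwedge_{i\in J}\Omega_i.$$
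If $j=0$, then $E(J)=1$, as $G_0$ is an automorphism. If $j\geq1$, then
$\theta_J$ has compact support in $\{\|G_{j-1}\|<1\}$. For $l<j$, let $J_l$ be
the list $J$ with one occurrence of $j$ replaced by $l$. Where $\theta_J>0$,
$$-\ddc\theta_J\leq-\theta_J\,\ddc\log\theta_J
\leq C\sum_{l<j}\theta_J\chi_l^{-2}\,\Omega_l
\leq C\sum_{l<j}\theta_{J_l}\Omega_l.$$
The inequality between the outer terms also holds at the zeros of $\theta_J$,
since they are minima. In $E(J)$, write one factor $\Omega_j$ as $\ddc v_j$ and
move $\ddc$ onto $\theta_J$. We get $E(J)\leq B\sum_{l<j}E(J_l)$ with $B=CN$.
Since $B\sum_{l<j}(1+B)^l\leq(1+B)^j$, induction on $|J|$ gives
$E(J)\leq(1+B)^{|J|}$.

Take $J=(n,\ldots,n)$. Then $\theta_J=1$ on the Bowen ball
$$\{y:\ \dist(F^i(y),F^i(x))<\epsilon/4\mbox{ for }0\leq i<n\},$$
so this ball has $\nu$-measure at most $d^{-sN(n-1)}(1+B)^{sn}$, for every $x$.
Choose a finite Borel partition into sets of diameter less than $\epsilon/4$.
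Each atom of its $n$-th refinement under $F$ lies in such a ball. Letting
$n\to\infty$, we find that the entropy of $\nu$ for $F$ satisfies
$$Nh(\nu)\geq sN\log d-s\log(1+CN).$$
Divide by $N$ and let $N\to\infty$. This also completes the proof of Theorem
\ref{th_measure}.
\end{proof}

\begin{remark}\rm
The last proof uses no property of $U$. It gives $h(S\wedge T^s)\geq s\log d$
for any positive closed $(p,p)$-current $S$ of mass $1$ on $\P^k$ such that
$S\wedge T^s$ is invariant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLS} Bedford E., Lyubich M., Smillie J., Polynomial diffeomorphisms of
$\C^2$, IV: The measure of maximal entropy and laminar currents,
{\it Invent. Math.} {\bf 112} (1993).

\bibitem{DauratTaflin} Daurat S., Taflin J., Codimension one attracting sets in
$\P^k(\C)$, arXiv:1501.04421.

\bibitem{Demailly} Demailly J.-P., {\it Complex analytic and differential
geometry}, online book, Chapter III.

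\bibitem{deThelin} de Th\'elin H., Un crit\`ere de laminarit\'e locale en
dimension quelconque, arXiv:math/0512028.

\bibitem{deThelinDinh} de Th\'elin H., Dinh T.-C., Dynamics of automorphisms on
compact K\"ahler manifolds, arXiv:1009.5796.

\bibitem{DGV} de Th\'elin H., Gauthier T., Vigny G., The bifurcation measure has
maximal entropy, arXiv:1805.11508.

\bibitem{Dinh05} Dinh T.-C., Suites d'applications m\'eromorphes multivalu\'ees
et courants laminaires, {\it J. Geom. Anal.} {\bf 15} (2005),
arXiv:math/0309421.

\bibitem{Dinh07} Dinh T.-C., Attracting current and equilibrium measure for
attractors on $\P^k$, {\it J. Geom. Anal.} {\bf 17} (2007), arXiv:math/0602123.

\bibitem{DinhSibony} Dinh T.-C., Sibony N., Geometry of currents, intersection
theory and dynamics of horizontal-like maps, {\it Ann. Inst. Fourier} {\bf 56}
(2006), arXiv:math/0409272.

\bibitem{Dujardin} Dujardin R., Structure properties of laminar currents on
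$\P^2$, arXiv:math/0403292.

\bibitem{Gromov} Gromov M., On the entropy of holomorphic maps,
{\it Enseign. Math.} {\bf 49} (2003), 217--235.

\bibitem{Sibony} Sibony N., Dynamique des applications rationnelles de $\P^k$,
{\it Panoramas et Synth\`eses} {\bf 8} (1999).

\bibitem{Taflin13} Taflin J., Speed of convergence towards attracting sets for
endomorphisms of $\P^k$, arXiv:1110.5569.

\bibitem{Taflin18} Taflin J., Attracting currents and equilibrium measures for
quasi-attractors of $\P^k$, {\it Invent. Math.} {\bf 213} (2018),
arXiv:1609.00605.

\bibitem{Yomdin} Yomdin Y., Volume growth and entropy, {\it Israel J. Math.}
{\bf 57} (1987).

\end{thebibliography}
\end{document}
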